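\documentclass[11pt,centertags]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\paT}{\pa_{\mathrm{T}}}
\newcommand{\dT}{\mathrm{d}_{\mathrm{T}}}
\newcommand{\Isom}{\mathrm{Isom}}
\renewcommand{\bar}{\overline}

\begin{document}
\title[Tits rigidity of the join of two Cantor sets]{A short proof of Tits rigidity for the join of two Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a proper cocompact CAT(0) space whose visual boundary is the join of two Cantor sets. We give a short proof that its Tits boundary is the spherical join of two uncountable discrete sets, so that $X$ is a product if it is geodesically complete. For geometric actions this is due to Chao when the group contains $\Z^2$, and to Chao and Swenson in general. Our proof uses only textbook facts about angles at infinity, and it does not need the action to be proper.
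\end{abstract}
\maketitle

\section{Introduction}

The Euclidean and hyperbolic planes show that the topology of the visual boundary $\pa X$ of a CAT(0) space does not determine the Tits boundary $\paT X$, even when there is a geometric (proper, cocompact, isometric) group action. For some boundaries it does. Ruane \cite{Ru06} proved this for the suspension of a Cantor set. Chao \cite{Chao} proved it for the join of two Cantor sets when the group contains $\Z^2$, and Chao and Swenson \cite{CS} removed that hypothesis. We give a direct proof of the following form of their theorem.

\begin{theorem}\label{main1}
Let $X$ be a proper CAT(0) space on which a group $G$ acts cocompactly by isometries, and suppose that $\pa X$ is homeomorphic to the join of two Cantor sets $C_1$ and $C_2$. Then $\paT X$ is isometric to the spherical join of $C_1$ and $C_2$, each given the discrete metric in which distinct points are at distance $\pi$. If $X$ is geodesically complete, then $X=X_1\times X_2$ with $\pa X_i$ homeomorphic to $C_i$.
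\end{theorem}

A CAT(0) space with a geometric action is proper (\cite{BH}, I.8.4), so this contains Theorem 1.1 of \cite{Chao}. Its proof occupies Sections 2 to 4. In Section 5 we deduce Chao's description of the group, again with no assumption about $\Z^2$.

\begin{theorem}\label{main2}
Suppose in addition that $X$ is geodesically complete and that $G<\Isom(X)$ acts geometrically. Then a subgroup of $G$ of index at most $2$ is a uniform lattice in $\Isom(X_1)\times\Isom(X_2)$. This subgroup is also isomorphic to a uniform lattice in $\Isom(T_1)\times\Isom(T_2)$, for some bounded valence bushy trees $T_i$ quasi-isometric to $X_i$.
\end{theorem}

The idea is to regard $\pa X$ as a complete bipartite graph. Take a point $w$ inside an edge $[x_0,y_0]$. Translating back along a ray to $w$ gives, in the limit, a map which preserves angles from $w$ and folds the graph onto a four-cycle of length $2\pi$. Hence all points of $C_1\setminus\{x_0\}$ make the same angle with $w$. Sliding $w$ to the end of its edge shows that all edges have the same length, and that length must be $2\pi/4$.

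\begin{remark}
The proof in \cite{Chao} is a case analysis of the endpoints of hyperbolic elements. It relies on the Flat Torus Theorem, on results about centralizers and finite orbits at infinity, and on the theorem of Papasoglu and Swenson \cite{PS} that, in the absence of rank one elements and fixed points, closed invariant sets are $\pi/2$-dense in $\paT X$. The proof in \cite{CS} uses Chao's theorem as one case, and treats the others with the same $\pi/2$ bound and a further study of hyperbolic elements. More general splitting criteria, based on the folding theorem of \cite{GS}, are due to Ricks \cite{Ri1,Ri2}. None of these results is used here.

We do borrow ideas, and we prove what we borrow. The limit map of Lemma \ref{pull} is the \emph{pulling} of Guralnik and Swenson \cite{GS}. Its key inequality is the $\pi$-convergence of \cite{PS}, and a version for the powers of one isometry is in \cite{Ru01}. The closest argument to ours is in Section 2 of \cite{CS}. There it is shown that limit maps take edges onto edges, and a contradiction is reached by pulling from the midpoint of a specially chosen short edge and noting that the image cannot branch. What we add is that pulling from \emph{every} interior point of \emph{every} edge gives both the Tits continuity of the edges and the equality of their lengths. This makes all the other ingredients unnecessary.
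\end{remark}

\section{Preliminaries}

Throughout, $X$ and $G$ are as in Theorem \ref{main1}. The compact space $\bar X=X\cup\pa X$ carries the cone topology. We write $\angle_o$ for the angle at $o\in X$, $\angle=\sup_o\angle_o$ for the angular metric on $\pa X$, and $\dT$ for the Tits metric. We use the following facts from Chapter II.9 of \cite{BH}.

\begin{enumerate}[(F1)]
\item For fixed $o$, the function $\angle_o$ is continuous on $(\bar X\setminus\{o\})^2$ (II.9.2). Hence $\angle$ is lower semicontinuous in the cone topology.
\item For distinct $o,o'\in X$ and $z\in\pa X$, we have $\angle_o(o',z)+\angle_{o'}(o,z)\le\pi$ (II.9.3).
\item The space $\paT X$ is complete, the identity $\paT X\to\pa X$ is continuous, and $\angle=\min(\dT,\pi)$. Points at finite Tits distance are joined by a Tits geodesic, which is unique if the distance is less than $\pi$ (II.9.7, II.9.13, II.9.20).
\item If every geodesic segment of $X$ extends to a line, and $(\pa X,\angle)$ is the spherical join of nonempty subsets $A_1$ and $A_2$, then $X=X_1\times X_2$ with $\pa X_i=A_i$ (II.9.24).
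\end{enumerate}

Identify $\pa X$ with $C_1*C_2$, the usual quotient of $C_1\times C_2\times[0,1]$. The points of $C_1\cup C_2$ are called \emph{vertices}. For $x\in C_1$ and $y\in C_2$, the image of $\{x\}\times\{y\}\times[0,1]$ is the \emph{edge} $[x,y]$, and $(x,y)$ is this edge without its endpoints. The vertex set is closed and totally disconnected. Its complement is $C_1\times C_2\times(0,1)$, whose path components are the open edges. This has the following consequence, which applies in particular to Tits geodesics.

\begin{enumerate}
\item[(J)] An injective path in $\pa X$ through a point of an open edge follows that edge, in each direction, until it stops or reaches an endpoint of the edge. An injective path between two distinct vertices contains a whole edge.
\end{enumerate}

\begin{lemma}[cf.\ \cite{Chao}, Lemma 2.1]\label{index2}
The group $G$ permutes the edges, and a subgroup of index at most $2$ preserves each $C_i$.
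\end{lemma}

\begin{proof}
By (J), the vertices are exactly the centers of embedded tripods. So a homeomorphism of $\pa X$ permutes the vertices, and hence the open edges. The resulting automorphism of a complete bipartite graph either preserves or exchanges the two sides.
\end{proof}

This subgroup is still cocompact, and from now on we replace $G$ by it.

\begin{lemma}[cf.\ \cite{GS,CS}]\label{pull}
For each $w\in\pa X$ there are a map $f\colon\pa X\to\pa X$ and a point $p\in\pa X$ such that:
\begin{enumerate}[\upshape(a)]
\item $f$ does not increase $\angle$;
\item $f(C_i)\subset C_i$ for $i=1,2$, and $f[x,y]\subset[fx,fy]$ for every edge $[x,y]$;
\item $\angle(fw,fz)=\angle(w,z)$ and $\angle(fz,p)=\pi-\angle(w,z)$ for all $z\in\pa X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be a ray to $w$, and choose $g_n\in G$ so that the points $g_nc(n)$ stay bounded. Take all limits in $\bar X$ along a fixed nonprincipal ultrafilter, and put
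\[
fz=\lim g_nz,\qquad p=\lim g_nc(0).
\]
Then (a) follows from (F1). Part (b) holds because the sets $C_i$ and $\{(x,y,z):x\in C_1,\ y\in C_2,\ z\in[x,y]\}$ are compact and $G$-invariant.

The rays $t\mapsto g_nc(n+t)$, $t\ge -n$, converge to a line from $p$ to $fw$, so $\angle(fw,p)=\pi$. Let $o,o'\in X$ and put $o_n=g_n^{-1}o'$. Then $g_no\to p$ and $o_n\to w$, since these points are at bounded distance from $g_nc(0)$ and $c(n)$ respectively. For large $n$, (F2) gives
\[
\angle_o(o_n,z)+\angle_{o'}(g_no,g_nz)=\angle_o(o_n,z)+\angle_{o_n}(o,z)\le\pi .
\]
Passing to the limit by (F1) and then taking the supremum over $o$ and $o'$, we get $\angle(w,z)+\angle(p,fz)\le\pi$. Therefore
\[
\pi=\angle(fw,p)\le\angle(fw,fz)+\angle(fz,p)\le\angle(w,z)+\angle(fz,p)\le\pi .
\]
Equality holds throughout, which is (c).
\end{proof}

We say that such a map $f$ \emph{pulls from} $w$. By (a) it is continuous on $\paT X$.

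\section{Images of the edges}

We first check that the edges, which so far are paths only in the cone topology, are also paths in $\paT X$.

\begin{lemma}\label{cont}
Every edge is a continuous path in $\paT X$. Consequently, every map $f$ as in Lemma \ref{pull} takes each edge $[x,y]$ onto $[fx,fy]$.
\end{lemma}

\begin{proof}
Parametrize $[x,y]$ by $e\colon[0,1]\to\pa X$. Let $0<t<1$ and pull from $w=e(t)$. If $\angle(w,x)=\angle(w,y)=\pi$, then (c) shows that $x$ and $y$ both map to $p$, contrary to (b). So a Tits geodesic of length less than $\pi$ joins $w$ to $x$ or to $y$. By (J), one of $e[0,t]$ and $e[t,1]$ is then a Tits geodesic segment of length less than $\pi$.

Let $s$ be the supremum of those $t$ for which the first alternative holds, with $s=0$ if there are none. The first alternative holds for all $t<s$, and the second for all $t>s$. So on each of $[0,s)$ and $(s,1]$, when nonempty, $e$ is a reparametrized Tits geodesic of length at most $\pi$. By completeness $e$ has one-sided Tits limits at $s$. These are also limits in the cone topology, so they equal $e(s)$.

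It follows that $f[x,y]$ is a connected subset of $[fx,fy]$ containing both endpoints, which gives the second statement.
\end{proof}

\begin{lemma}\label{fold}
Let $f$ pull from a point $w$ of an open edge $(x_0,y_0)$. Then $f(\pa X)$ is a cycle of four edges, of total Tits length $2\pi$, and $f$ is constant on $C_1\setminus\{x_0\}$ and on $C_2\setminus\{y_0\}$.
\end{lemma}

\begin{proof}
By (c), $w$ is the only point that maps to $fw$. So $fw$ lies in the open edge $(fx_0,fy_0)$. Moreover $fx\ne fx_0$ for all $x\in C_1\setminus\{x_0\}$: otherwise the edge $[x,y_0]$, which misses $w$, would map onto an edge containing $fw$. Likewise $fy\ne fy_0$ for all $y\in C_2\setminus\{y_0\}$. Fix vertices $x_1\in C_1\setminus\{x_0\}$ and $y_1\in C_2\setminus\{y_0\}$. The four edges $[fx_i,fy_j]$, $i,j\in\{0,1\}$, form a simple closed curve $Q$, and $Q\subset f(\pa X)$ by Lemma \ref{cont}.

By (c), $\angle(fw,fz)+\angle(fz,p)=\pi=\angle(fw,p)$ for every $z$. So by (F3), $f(\pa X)$ lies in the union $\Sigma$ of the Tits geodesics of length $\pi$ from $fw$ to $p$. Two such geodesics with a common interior point coincide, because geodesics shorter than $\pi$ are unique. By (J), there are only two ways to leave $fw$. Hence there are at most two such geodesics, and $\Sigma$ is either a segment or a simple closed curve of length $2\pi$.

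Since $Q\subset f(\pa X)\subset\Sigma$, the second case holds and the three sets are equal. The only points of $C_1$ on $Q$ are $fx_0$ and $fx_1$, so $fx=fx_1$ for all $x\in C_1\setminus\{x_0\}$. The same argument applies to $C_2$.
\end{proof}

\section{Main result}

\begin{lemma}\label{length}
Every edge is a Tits geodesic segment of length $\pi/2$.
\end{lemma}

\begin{proof}
Let $x,x'\in C_1$ and $y\in C_2$. Choose $x_0\in C_1\setminus\{x,x'\}$, and let $f$ pull from a point $w\in(x_0,y)$. Then $fx=fx'$ by Lemma \ref{fold}, so
\[
\angle(w,x)=\angle(fw,fx)=\angle(fw,fx')=\angle(w,x').
\]
Let $w$ tend to $y$ along the edge. By Lemma \ref{cont} it converges in the Tits metric, so $\angle(y,x)=\angle(y,x')$. The roles of $C_1$ and $C_2$ can be exchanged, so $\angle(x,y)$ takes a single value $\theta$ on $C_1\times C_2$.

Every edge has Tits length at least $\theta$, so the cycle in Lemma \ref{fold} gives $4\theta\le2\pi$. Thus any $x\in C_1$ and $y\in C_2$ are joined by a Tits geodesic of length $\theta$. By (J) this geodesic contains a whole edge. That edge has length at least $\theta$, so it is the entire geodesic, and it must be $[x,y]$. Hence every edge is a geodesic of length $\theta$, and the same cycle gives $4\theta=2\pi$.
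\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{length} and (F3), any two points of $\pa X$ are joined by a Tits geodesic. By (J) and Lemma \ref{length}, such a geodesic consists of finitely many edges and at most two parts of edges. So $\dT$ is the path metric of the complete bipartite graph on $C_1$ and $C_2$ with edges of length $\pi/2$. This metric graph is the spherical join of the discrete spaces $C_1$ and $C_2$.

Its diameter is $\pi$, so $\angle=\dT$. If $X$ is geodesically complete, (F4) gives $X=X_1\times X_2$ with $\pa X_i=C_i$. The factors embed in $X$ as closed convex subsets, so this identification is a homeomorphism in the cone topology.
\end{proof}

\begin{remark}
Of the sets $C_i$ we used only that they are compact and totally disconnected and have at least three points.
\end{remark}

\section{Some properties of the group}

This section proves Theorem \ref{main2} and plays no part in the proof of Theorem \ref{main1}. We follow the outline of Section 5 of \cite{Chao}, with the second theorem below in place of the rigidity theorem of Ahlin used there. A tree is \emph{bushy} if every point lies within a uniform distance of a vertex with at least three unbounded complementary components.

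\begin{theorem}[Manning, \cite{Man} Theorem 4.6]\label{manning}
A geodesic space is quasi-isometric to a simplicial tree if and only if there is $\Delta>0$ such that any two points $u,v$ have a midpoint $m$ for which every path from $u$ to $v$ meets the open ball $B(m,\Delta)$.
\end{theorem}

\begin{theorem}[Mosher, Sageev and Whyte, \cite{MSW} Theorem 1]\label{msw}
Every cobounded quasi-action of a group on a bounded valence bushy tree is quasiconjugate to an isometric action on a bounded valence bushy tree.
\end{theorem}

\begin{lemma}\label{tree}
A proper cocompact CAT(0) space $Y$ whose boundary is a Cantor set is quasi-isometric to a bounded valence bushy tree.
\end{lemma}

\begin{proof}
Suppose that Manning's condition fails. Then for each $n$ there are points $u_n,v_n$ with midpoint $m_n$, joined by a path $P_n$ that misses $B(m_n,n)$. By cocompactness we may assume that the $m_n$ are bounded. Along a subsequence, the geodesics from $u_n$ to $v_n$ converge to a line, and the $P_n$ converge in the Hausdorff topology of $\bar Y$ to a connected subset of $\pa Y$. This subset contains both ends of the line, which is impossible in a Cantor set.

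So there is a quasi-isometry $\phi$ from $Y$ to a simplicial tree, and we may take its values to be vertices. Let $N\subset Y$ be a maximal $1$-separated set. As $Y$ is proper and cocompact, the number of points of $N$ in a ball is bounded in terms of the radius. Let $\Gamma$ be the union of the segments from $\phi u$ to $\phi v$, over all $u,v\in N$ with $d(u,v)\le3$. Then $\Gamma$ is a coarsely dense subtree. These segments have bounded length, so boundedly many of them pass through any one vertex. Hence $\Gamma$ has bounded valence.

Since $Y$ is quasi-isometric to $\Gamma$, it is Gromov hyperbolic and $\pa Y$ is identified with the set of ends of $\Gamma$. So $\Gamma$ contains a tripod with three infinite legs. Under the cobounded quasi-action of $\Isom(Y)$ on $\Gamma$, each translate of its center is uniformly close to the center of another such tripod. Thus $\Gamma$ is bushy.
\end{proof}

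\begin{proof}[Proof of Theorem \ref{main2}]
As before, pass to the subgroup of Lemma \ref{index2}. By geodesic completeness, the slice of $X_1\times X_2$ through a point $o$ in the direction of $X_i$ is the union of the rays from $o$ to $C_i$. So $G$ permutes each of the two families of slices, that is, $G<\Isom(X_1)\times\Isom(X_2)$. The latter group acts properly on $X$ and $G$ acts geometrically, so $G$ is a uniform lattice in it.

The action of $G$ on $X_i$ is cocompact. By Lemma \ref{tree} and Theorem \ref{msw}, it is quasiconjugate to an isometric action on a bounded valence bushy tree $T_i$. The action on $T_1\times T_2$ is then quasiconjugate to the action on $X$, so it is proper and cocompact.

It remains to see that this action is faithful. An element of its kernel has finite order, so it fixes a point of $X$. Its displacement function on $X$ is bounded and convex, hence constant on every line. By geodesic completeness the displacement vanishes everywhere, so the element is trivial.
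\end{proof}

\end{document}
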